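\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\let\subset\subseteq
\let\eps\varepsilon
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title[The Andr\'asfai--Erd\H{o}s--S\'os theorem in random graphs]
{A short proof of the Andr\'asfai--Erd\H{o}s--S\'os theorem in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Allen, B\"ottcher, Kohayakawa and Roberts~[Combin.\ Probab.\ Comput.\ 27
  (2018), 141--161] showed that, asymptotically almost surely, deleting
  $\mathcal O(p^{-1}n)$ edges suffices to make any triangle-free spanning
  subgraph of $G(n,p)$ with minimum degree at least $(\frac25+\gamma)pn$
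  bipartite. We give a short proof of their theorem, valid for all~$p$, whose
  only external tool is the Chernoff bound. Since no regularity lemma is
  involved, the implicit constant is polynomial in $1/\gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Mantel~\cite{Mantel} proved in 1907 that no triangle-free graph has more edges
than the balanced complete bipartite graph on the same vertex set. It is natural
to ask how far the degrees of a triangle-free graph can drop below those of this
example before odd cycles can appear. Blow-ups of the pentagon turn out to mark
the boundary.

\begin{theorem}[Andr\'asfai, Erd\H{o}s, S\'os~\cite{AES}]\label{Thm:AES}
  If $H$ is a triangle-free graph on $n$ vertices and $\delta(H)>\frac25n$,
  then $H$ is bipartite.
\end{theorem}

The study of such questions for subgraphs of the random graph $G(n,p)$ goes back
to Frankl and R\"odl~\cite{FraRod}. For $p\gg n^{-1/2}$, the sparse regularity
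method (see~\cite{CGSS}) gives a version of Theorem~\ref{Thm:AES} which holds
asymptotically almost surely (a.a.s.) and in which $o(pn^2)$ edges have to be
deleted. The correct order of this error term was found by Allen, B\"ottcher,
Kohayakawa and Roberts.

\begin{theorem}[Allen, B\"ottcher, Kohayakawa, Roberts~{\cite[Theorem~3]{ABKR}}]
  \label{Thm:Main}
  For every $\gamma>0$ there is a constant $C$ such that, for every
  $p=p(n)\in(0,1]$, the following holds a.a.s.\ for $\Gamma=G(n,p)$. If $H$ is a
  triangle-free spanning subgraph of~$\Gamma$ with
  $\delta(H)\ge(\frac25+\gamma)pn$, then one can obtain a bipartite graph
  from~$H$ by deleting at most
  $\min\big(Cp^{-1}n,(\frac14+\gamma)pn^2\big)$ edges.
\end{theorem}

A construction in~\cite{ABKR} shows that the order $p^{-1}n$ is optimal when
$n^{-1/2}/c'\le p\le c'$ for a small constant~$c'$. The proof of
Theorem~\ref{Thm:Main} given there combines the sparse regularity lemma, the
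triangle case of the K\L{}R conjecture and Theorem~\ref{Thm:AES} to find an
approximate bipartition. It then analyses a maximum cut by orienting edges and
packing `bad stars'. Recently Gao and He~\cite{GaoHe} extended the theorem to any
number of colours, confirming a conjecture from~\cite{ABKR}. Their argument gives
a second proof of Theorem~\ref{Thm:Main}. It also rests on sparse regularity and
bad stars, together with regularity inheritance and a strong form of the
Brandt--Thomass\'e theorem.

In this note we prove Theorem~\ref{Thm:Main} using none of these tools, and
obtain $C=(10/\gamma)^{10}$ for $\gamma\le\frac1{10}$. We do not consider more
than two colours. Our starting point is that Theorem~\ref{Thm:AES} needs only two
consequences of triangle-freeness: adjacent vertices have disjoint
neighbourhoods, and there is an independent set of size $\delta(H)$. We prove a
sparse substitute for each (Lemmas~\ref{Lem:Edges} and~\ref{Lem:Independent}).
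A single almost independent set of size $\frac25n$ then determines the
bipartition, directly with error $\mathcal O(p^{-1}n)$.

Both lemmas draw on earlier ideas. Lemma~\ref{Lem:Edges} uses a union bound over
the subsets of a neighbourhood, as do the lemmas on atypical edges and bad stars
in~\cite{ABKR}, which it replaces. The proof of Lemma~\ref{Lem:Independent} is a
container argument in the tradition of Kleitman and Winston~\cite{KleWin} and
Sapozhenko~\cite{Sap}, and its union bound over small subgraphs of~$\Gamma$ is
the one used by Balogh, Morris and Samotij~\cite{BMS} and by Saxton and
Thomason~\cite{SaxTho}. No container theorem is needed, however, because the
containers we require can be written down explicitly.

\medskip

\paragraph{\bf Organisation}
Section~\ref{Sec:Tools} fixes notation and states the Chernoff bound. The two
properties of $G(n,p)$ are established in Section~\ref{Sec:Aux}, and
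Theorem~\ref{Thm:Main} is deduced from them in Section~\ref{Sec:Main}.

\section{Tools}\label{Sec:Tools}

\paragraph{\bf Notation}
Throughout, $\Gamma=G(n,p)$ has vertex set $V=[n]$, subgraphs of~$\Gamma$ are
spanning, and $n$ is large. Given a graph~$G$, a vertex~$v$ and a vertex set~$U$,
we put $N_G(v,U)=N_G(v)\cap U$ and $\deg_G(v,U)=|N_G(v,U)|$, and we let $e_G(U)$
count the edges of $G[U]$. We write $G+xy$ for $G$ with the pair $xy$ added as an
edge, if it is not one already. Logarithms are natural.

\medskip

\paragraph{\bf Probability}
The following form of the Chernoff bound is immediate from Bernstein's
inequality (see~\cite[Chapter~2]{BLM}), since the variance of~$X$ is at
most~$\Exp X$.

\begin{lemma}[Chernoff bound]\label{Lem:Chernoff}
  Let $X$ be a sum of independent random variables with values in $[0,1]$. If
  $M\ge\Exp X$ and $0<\lambda\le1$, then
  \[\Prob\big(|X-\Exp X|\ge\lambda M\big)\le2\exp(-\lambda^2M/3)\,.\]
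\end{lemma}

In particular, if $p\ge n^{-1/2}$ then a.a.s.
\begin{equation}\label{eq:deg}
  \tfrac12pn\le\deg_\Gamma(v)\le2pn\qquad\text{for all $v\in V$}\,.
\end{equation}

\section{Auxiliary properties of \texorpdfstring{$G(n,p)$}{G(n,p)}}\label{Sec:Aux}

In this section $0<\eps\le\frac1{100}$ is fixed. We begin with a routine estimate
on degrees. In a graph~$G$ with $m$ vertices, call a vertex~$w$ \emph{atypical}
for a set $S\subset V(G)$ if $\big|\deg_G(w,S)-p|S|\big|>\eps pm$.

\begin{lemma}\label{Lem:Typical}
  Let $K=150\eps^{-2}$. With probability at least $1-2\exp(-m)$, every vertex
  set~$S$ of $G(m,p)$ has at most $Kp^{-1}$ atypical vertices.
\end{lemma}

\begin{proof}
  We may assume $m>K$, so that $\eps m\ge2$. If the conclusion fails, then there
  are a set~$S$ and a set~$T$ of more than $\frac12Kp^{-1}$ vertices whose
  degrees into~$S$ are all too large or all too small. Then
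  $X=\sum_{w\in T}\deg(w,S)$ differs from $p|S||T|$ by more than $\eps pm|T|$.

  Fix $S$ and~$T$. The mean $\Exp X=p|S||T|-p|S\cap T|$ is within
  $p|T|\le\frac12\eps pm|T|$ of $p|S||T|$, so the event above implies
  $|X-\Exp X|\ge\frac12\eps pm|T|$. Each edge contributes at most~$2$ to~$X$.
  Hence Lemma~\ref{Lem:Chernoff} applies to $\frac12X$ with $M=\frac12pm|T|$ and
  $\lambda=\frac12\eps$, and bounds the probability of this event by
  $2\exp(-\eps^2pm|T|/24)\le2\exp(-3m)$. There are at most $4^m$ pairs $(S,T)$.
\end{proof}

In any triangle-free graph, the degrees of two adjacent vertices into a set~$U$
sum to at most~$|U|$. Inside~$\Gamma$, this bound scales by~$p$ for almost all
edges.

\begin{lemma}\label{Lem:Edges}
  If $p\ge n^{-1/2}$, then a.a.s.\ for every triangle-free $H\subset\Gamma$ and
  every $U\subset V$, all but at most $600\eps^{-2}p^{-1}n$ edges $uv$ of~$H$
  satisfy
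  \[\deg_H(u,U)+\deg_H(v,U)\le p|U|+5\eps pn\,.\]
\end{lemma}

\begin{proof}
  Conditionally on $N_\Gamma(v)$, the graph $\Gamma_v=\Gamma[N_\Gamma(v)]$ is
  distributed as $G(\deg_\Gamma(v),p)$. Since $n\exp(-pn/2)=o(1)$, a.a.s.\
  \eqref{eq:deg} holds and the conclusion of Lemma~\ref{Lem:Typical} holds
  in~$\Gamma$ and in every~$\Gamma_v$.

  Given $H$ and $U$, split each $N_\Gamma(v,U)$ into $S_v=N_H(v,U)$ and
  $T_v=N_\Gamma(v,U)\setminus S_v$. Discard the edges at vertices which are
  atypical for~$U$ in~$\Gamma$; there are at most $Kp^{-1}\cdot2pn=2Kn$ of them.
  For each~$v$, discard also the at most $2Kp^{-1}$ edges $uv$ such that $u$ is
  atypical for $S_v$ or for~$T_v$ in~$\Gamma_v$. In total we lose at most
  $4Kp^{-1}n=600\eps^{-2}p^{-1}n$ edges.

  Let $uv$ be a remaining edge of~$H$. As $H$ is triangle-free, $S_u$ and $S_v$
  are disjoint, so every $\Gamma$-neighbour of~$v$ in~$S_u$ is a
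  $\Gamma$-neighbour of~$u$ in~$T_v$. Since $\Gamma_u$ and $\Gamma_v$ have at
  most $2pn$ vertices each, we get
  \[p|S_u|-2\eps p^2n\le\deg_\Gamma(v,S_u)\le\deg_\Gamma(u,T_v)
    \le p|T_v|+2\eps p^2n\,.\]
  Therefore $|S_u|+|S_v|\le\deg_\Gamma(v,U)+4\eps pn\le p|U|+5\eps pn$.
\end{proof}

Next we look for a large almost independent set. Neighbourhoods in~$H$ are
independent, but they are too small by a factor of~$p$. We shall instead take a
neighbourhood in a dense graph $F^*\supseteq H$, which is determined by a small
subgraph $F$ of~$H$.

For a graph $F$ on~$V$, let $P(F)$ be the set of pairs of distinct vertices that
have a common neighbour in~$F$. Define $F^*$ to be the graph on~$V$ whose edges
are the pairs $xy$ with
\[xy\notin P(F)\qquad\text{and}\qquad|P(F+xy)|\le|P(F)|+\sqrt n\,.\]
Neighbourhoods in~$F^*$ span few edges of~$F$. Indeed, let $B=N_{F^*}(v)$ and
$x\in B$. For each $y\in N_F(x,B)$ the pair $vy$ lies in $P(F+vx)$ but not in
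$P(F)$. Since $vx$ is an edge of~$F^*$, there are at most $\sqrt n$ such~$y$.
Summing over~$x$ gives
\begin{equation}\label{eq:sparse}
  e_F\big(N_{F^*}(v)\big)\le\tfrac12n^{3/2}\qquad\text{for all $v\in V$}\,.
\end{equation}

\begin{lemma}\label{Lem:Independent}
  If $p\ge\eps^{-5}n^{-1/2}$, then a.a.s.\ for every triangle-free
  $H\subset\Gamma$ there is a set $A\subset V$ with
  $|A|\ge p^{-1}\delta(H)-6\eps n$ such that $H[A]$ has maximum degree at most
  $\eps pn$.
\end{lemma}

\begin{proof}
  Let $\eta=\eps^3$ and $\ell=3\eta pn^2$. We first show that a.a.s.
  \begin{equation}\label{eq:container}
    e(\Gamma\cap F^*)\le p\,e(F^*)+2\eps pn^2
    \qquad\text{for all $F\subset\Gamma$ with $e(F)\le\ell$}\,.
  \end{equation}
  Fix a graph $F$ on~$V$ with $e(F)\le\ell$. As $\ell\le\eps pn^2$, the inequality
  can fail only if $\Gamma$ has more than $p\,e(F^*)+\eps pn^2$ edges in
  $F^*\setminus F$. By Lemma~\ref{Lem:Chernoff} with $M=\frac12pn^2$ and
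  $\lambda=2\eps$, this event has probability at most
  $2\exp(-\frac23\eps^2pn^2)$. It is independent of the event $F\subset\Gamma$,
  which has probability $p^{e(F)}$. A union bound now
  gives~\eqref{eq:container}, because
  \[\sum_{F\colon e(F)\le\ell}p^{e(F)}
    \le\eta^{-\ell}\sum_{F}(\eta p)^{e(F)}
    =\eta^{-\ell}(1+\eta p)^{\binom n2}
    \le\exp\big(\tfrac12\eps^2pn^2\big)\,,\]
  where the last step uses $9\eps\log(1/\eps)+\frac12\eps\le\frac12$.

  Assume that \eqref{eq:deg} and~\eqref{eq:container} hold, and let
  $H\subset\Gamma$ be triangle-free. There is a subgraph $F_0\subset H$ with at
  most $2\eta pn^2$ edges such that, for all $B\subset V$,
  \begin{equation}\label{eq:sample}
    e_H(B)\ge\eps^2pn^2\quad\Longrightarrow\quad e_{F_0}(B)>\tfrac12n^{3/2}\,.
  \end{equation}
  To see this, keep each edge of~$H$ independently with probability~$\eta$. Since
  $e(H)\le pn^2$, by Markov's inequality we keep at most $2\eta pn^2$ edges with
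  probability at least~$\frac12$. If $e_H(B)\ge\eps^2pn^2$, then $e_{F_0}(B)$ has
  mean at least $\eps^5pn^2\ge n^{3/2}$. So by Lemma~\ref{Lem:Chernoff} the
  probability that \eqref{eq:sample} fails for some~$B$ is at most
  $2^{n+1}\exp(-n^{3/2}/12)<\frac12$.

  Among all graphs $F$ with $F_0\subset F\subset H$, choose one which maximises
  \[|P(F)|-\sqrt n\,e(F)\,.\]
  Comparing $F$ with $F_0$ shows that $e(F)\le e(F_0)+\frac12n^{3/2}\le\ell$. For
  any edge $xy$ of~$H$, comparing $F$ with $F+xy$ shows that
  $|P(F+xy)|\le|P(F)|+\sqrt n$, and $xy\notin P(F)$ as $H$ is triangle-free. Thus
  $H\subset F^*$, and \eqref{eq:container} yields
  \[\tfrac12n\,\delta(H)\le e(H)\le p\,e(F^*)+2\eps pn^2\,.\]
  Hence some vertex of~$F^*$ has a neighbourhood $B$ of size at least
  $p^{-1}\delta(H)-4\eps n$. By~\eqref{eq:sparse} we have
  $e_{F_0}(B)\le e_F(B)\le\frac12n^{3/2}$, so $e_H(B)<\eps^2pn^2$
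  by~\eqref{eq:sample}. At most $2\eps n$ vertices of $H[B]$ therefore have degree
  above $\eps pn$, and we obtain~$A$ by removing them from~$B$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Main}

The plan is to take an almost independent set~$A$ of size $\frac25n$ and to sort
the vertices by their degrees into~$A$ and into its complement. By
Lemma~\ref{Lem:Edges}, the vertices with large degree into~$A$ span few edges,
and so do those with large degree into the complement. The minimum degree
condition will show that almost every vertex is of one of these two kinds.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
  Decreasing $\gamma$ only strengthens the statement, so we may assume
  $\gamma\le\frac1{10}$. Set
  \[\eps=\gamma/10\qquad\text{and}\qquad C=\eps^{-10}\,.\]

  We deal first with the bound $(\frac14+\gamma)pn^2$. If $p\le n^{-3/2}$, then
  the expected number of cycles in~$\Gamma$ is at most
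  $\sum_{j\ge3}(pn)^j=o(1)$, so a.a.s.\ nothing needs to be deleted. Otherwise
  a.a.s.\ $e(\Gamma)\le(\frac12+\gamma)pn^2$ by Lemma~\ref{Lem:Chernoff}, and the
  bound follows because every graph has a cut containing at least half its edges.
  When $p<\eps^{-5}n^{-1/2}$ we have $(\frac14+\gamma)pn^2\le Cp^{-1}n$, and the
  proof is complete.

  Now let $p\ge\eps^{-5}n^{-1/2}$, and assume that $\Gamma$ satisfies
  \eqref{eq:deg} and the conclusions of Lemmas~\ref{Lem:Edges}
  and~\ref{Lem:Independent}. Let $H\subset\Gamma$ be triangle-free with
  $\delta(H)\ge(\frac25+\gamma)pn$. Passing to a subset of the set given by
  Lemma~\ref{Lem:Independent}, we find a set $A$ of exactly $\lceil\frac25n\rceil$
  vertices such that $H[A]$ has maximum degree at most $\eps pn$. For $v\in V$
  write
  \[a(v)=\frac{\deg_H(v,A)}{pn}\qquad\text{and}\qquad
    b(v)=\frac{\deg_H(v,V\setminus A)}{pn}\,,\]
  so that $a(v)+b(v)\ge\frac25+\gamma$. Call an edge $uv$ of~$H$ \emph{bad} if
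  \[a(u)+a(v)>\tfrac25+\gamma\qquad\text{or}\qquad b(u)+b(v)>\tfrac35+\gamma\,.\]
  Since $5\eps=\gamma/2$, Lemma~\ref{Lem:Edges} with $U=A$ and with
  $U=V\setminus A$ shows that the number~$k$ of bad edges is at most
  $1200\eps^{-2}p^{-1}n$. Define
  \[X=\big\{v\colon a(v)>\tfrac15+\tfrac\gamma2\big\}\,,\qquad
    Y=\big\{v\colon b(v)>\tfrac3{10}+\tfrac\gamma2\big\}\,,\qquad
    Z=V\setminus(X\cup Y)\,.\]
  Every edge of $H[X]$ and every edge of $H[Y]$ is bad.

  \begin{claim}\label{Cl:Z}
    At most $40k$ edges of~$H$ meet~$Z$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{Cl:Z}]
    Let $v\in Z$. As $a(v)+b(v)\ge\frac25+\gamma$, from $v\notin Y$ we get
    $a(v)>\frac1{10}$, and from $v\notin X$ we get $b(v)\ge\frac15+\frac\gamma2$.
    Every $u\in A$ has $a(u)\le\eps$, and so $b(u)>\frac25+\frac\gamma2$. It
    follows that all edges of~$H$ from $v$ to~$A$ are bad, and there are more than
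    $\frac1{10}pn$ of them. Hence $\frac1{10}pn|Z|\le2k$, and by~\eqref{eq:deg}
    at most $2pn|Z|\le40k$ edges meet~$Z$.
  \end{proof}

  Delete from~$H$ the bad edges and the edges meeting~$Z$. Each remaining edge
  lies within $X\cup Y$, but neither within~$X$ nor within~$Y$, so it has exactly
  one end in~$X$. The resulting graph is thus bipartite, and we have deleted at
  most $41k\le Cp^{-1}n$ edges.
\end{proof}

\end{document}
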